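\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\B}{\mathfrak B}
\newcommand{\Bc}{\check{\mathfrak B}}
\newcommand{\pc}{\check p}
\newcommand{\qc}{\check q}
\newcommand{\uc}{\check u}
\newcommand{\Fc}{\check F}
\newcommand{\Dc}{\check D}
\newcommand{\g}{\mathsf g}
\newcommand{\se}{\mathsf e}
\newcommand{\e}{\epsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\dd}[1]{\,\underline{d#1}}
\DeclareMathOperator{\Res}{Res}
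\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Equality of dual toroidal Bethe algebras]
{Equality of the dual Bethe algebras\\ of quantum toroidal $\gl_m$ and $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum toroidal algebras $\E_m$ and $\E_n$, $m,n\ge2$, act on a common
Fock space, and their transfer matrices are known to commute. We show that the
residues of the $\E_m$ transfer matrices solve a Baxter equation whose
coefficients are the integrals of motion of $\E_n$. We deduce that the two
Bethe algebras are equal, with no condition on the evaluation and twisting
parameters.
\end{abstract}

\maketitle

\section{Introduction}

Two integrable systems on one space can be dual in a weak sense, in which their
Hamiltonians commute, or in a strong sense, in which each family of Hamiltonians
is expressed through the other.

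\smallskip

For the Gaudin model, the strong $(\gl_m,\gl_n)$ duality comes from the Capelli
identity of \cite{MTV}. In the fermionic version the two generating operators
are related by a Fourier transform and an inversion \cite{TU}, \cite{HM}. The
strong duality between the trigonometric Gaudin model and the XXX chain was
obtained recently in \cite{FRU}.

For quantum toroidal algebras, the known results on transfer matrices are of the
weak kind. Local and non-local integrals of motion of deformed $W$ algebras
commute in type $A$ \cite{FKSW}, \cite{KS} and in type $D$ \cite{JK}. In type
$A$ they are Taylor coefficients of transfer matrices \cite{FJM1}. Feigin, Jimbo
and Mukhin \cite{FJM2} let $\E_m$ and $\E_n$ act on one Fock space and proved
that the two families of transfer matrices commute for generic parameters.
Motivated by the quantum KdV system \cite{BLZ}, they posed the problem of finding
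a relation between the two families. A geometric counterpart of the duality,
mirror symmetry for the quantum $K$-theory of instanton moduli spaces, is studied
in \cite{KZ}.

\smallskip

In this paper we find such a relation and prove the strong duality.

Let $T_k(w)$, $k\in\Z$, be the transfer matrix of $\E_m$ whose auxiliary space is
the Fock module of charge $k$. Its Taylor coefficients at $w=0$ are the integrals
of motion of $\E_m$. The $n$ dual integrals of motion of degree $N$ are the
components of one operator-valued theta function $\Dc_N(w)$. We show that
$T_k(w)$ is meromorphic on $\C$, and that
\[
\text{the poles of the terms of}\quad
\sum_{N\ge0}\Dc_N(q_2^kw)\,T_{k-N}(w)\quad\text{cancel},
\]
see Theorem \ref{thm:rel}. Thus one meromorphic function carries both families,
the first in its expansion at the origin and the second in its residues. From
this we obtain the equality of the Bethe algebras, see Theorem \ref{thm:eq}. It
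holds for all evaluation and twisting parameters, including the resonant ones. We
do not use the commutativity of the two families, so we also get a new proof of
it.

These theorems are proved in the range \eqref{dom}, where both families are
integrals over unit circles. Outside it, and for the integrals of motion of the
second kind, we obtain the equality for generic parameters only, see Corollary
\ref{cor}. As in \cite{FJM2}, we take $m,n\ge2$.

\smallskip

The main tool is an exchange relation between the $R$ matrix and the vertex
operators into which the dual currents factor. We also prove the existence of
Baxter polynomials for $\E_m$, see Proposition \ref{prop:Q}. This is the analog of
results of \cite{FH} for quantum affine algebras and of \cite{FJMM} for $\E_1$.
We borrow the shuffle description of transfer matrices from \cite{FT}, the
elliptic domain wall partition function from \cite{PRS}, \cite{Ro}, an argument
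on submodules from \cite{KKKO}, and the factorization of a difference operator of
infinite order from \cite{NPS}.

\smallskip

Section \ref{sec:prel} introduces the vertex operators, and Section
\ref{sec:Fock} the two actions and the $R$ matrix. The results are stated in
Section \ref{sec:dual}. The proofs occupy six appendices. They treat contractions
(\ref{app:A}), the $R$ matrix (\ref{app:B}), an identity of theta functions
(\ref{app:C}), residues of transfer matrices (\ref{app:D}), Baxter polynomials
(\ref{app:E}), and the main theorems (\ref{app:F}).

\bigskip

\noindent{\it Notation.}\quad
The parameters are those of \cite{FJM2}:
\[
q_2=q^2,\qquad t=q_2^{-1}=q_1q_3=\qc_1\qc_3,\qquad p=\qc_1^{\,n},\qquad \pc=q_1^m .
\]
We assume that $q_1,q_2,\qc_1$ are multiplicatively independent and, unless we
say otherwise, that
\begin{equation}\label{dom}
|q_1|,\ |q_3|,\ |\qc_1|,\ |\qc_3|<1 .
\end{equation}
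Put $(z)_\infty=\prod_{k\ge0}(1-\pc^kz)$ and
$\theta(z)=(z)_\infty(\pc/z)_\infty$, so that
$\theta(\pc z)=\theta(1/z)=-\theta(z)/z$. We write
$\underline{dy}=dy/(2\pi\sqrt{-1}\,y)$ and
$\Res_{w_0}F=\lim_{w\to w_0}(1-w/w_0)F(w)$. The symbol $[k>k']$ is $1$ if $k>k'$
and $0$ otherwise.

\section{Preliminaries}\label{sec:prel}

\subsection{Fock space}
Let
\[
\F=\C[P^i_r\mid 0\le i<m,\ r>0]\otimes\bigoplus_{\bn\in\Z^m}\C\ket\bn,\qquad
\partial^i_r=r\,\partial/\partial P^i_r .
\]
We extend the upper index by $P^{i+m}_r=\pc^{-r}P^i_r$ and
$\partial^{i+m}_r=\pc^{\,r}\partial^i_r$. The operator $n_i$ reads the $i$-th
entry of $\bn$, and $e^{\e_i}$ raises it by one. These indices are taken modulo
$m$, and distinct $e^{\e_i}$ anticommute. Put $\deg P^i_r=r$ and
$\deg\ket\bn=\frac12\sum n_i^2$.

Let $\F^{(s)}$ be the subspace of {\it charge} $\sum n_i=s$. Its {\it top vector}
$\ket s$ has entries $n_i(s)=\lceil(s-i)/m\rceil$, $0\le i<m$. The {\it size} is
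the grading $m\deg+\sum_{i=0}^{m-1}i\,n_i$, shifted so as to vanish on $\ket s$.
All other basis vectors have positive size. On a tensor product sizes add, and
the top vector is the product of the top vectors. A homogeneous operator is
{\it lowering} if it decreases the size.

\subsection{Vertex operators}
Put $\tilde\partial^k_r=t^r\partial^k_r-(1-t^r)\sum_{k'>k}\partial^{k'}_r$. For
$0\le k<m$ define
\begin{align*}
\varphi_k(y)&=\exp\Bigl(\sum_{r>0}\frac{y^r}{r}P^k_r\Bigr)
\exp\Bigl(-\sum_{r>0}\frac{y^{-r}}{r}\tilde\partial^k_r\Bigr)\,
e^{\e_k}y^{n_k+1/2}q^{n_k-\sum_{i<k}n_i},\\
\varphi^*_k(y)&=\exp\Bigl(-\sum_{r>0}\frac{y^r}{r}P^k_r\Bigr)
\exp\Bigl(\sum_{r>0}\frac{(ty)^{-r}}{r}\tilde\partial^k_r\Bigr)\,
e^{-\e_k}y^{-n_k+1/2}q^{\sum_{i<k}n_i}.
\end{align*}
On a tensor product with charges $s_0,s_1,\dots$, we write $\varphi^{(j)}_k$,
$\varphi^{*(j)}_k$ for their action on the $j$-th factor, multiplied by
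$(-1)^{s_0+\dots+s_{j-1}}$.

\section{Fock representation}\label{sec:Fock}

\subsection{Action of $\E_m$}
We refer to \cite[Appendix A]{FJM2} for the definition of $\E_m$. For
$v\in\C^\times$ there is an irreducible level one module $\F^{(s)}(v)$ on which,
for $0\le i<m$,
\begin{align*}
F_i(x)={}&\exp\Bigl(\sum_{r>0}\frac{x^r}{r}(P^i_r-P^{i-1}_r)\Bigr)
\exp\Bigl(\sum_{r>0}\frac{x^{-r}}{r}(\partial^{i-1}_r-t^{-r}\partial^i_r)\Bigr)\\
&\times e^{-\e_{i-1}}e^{\e_i}x^{n_i-n_{i-1}+1}q^{-n_{i-1}}
\bigl(vq^{-s}\pc^{\,1/2-n_{m-1}}\bigr)^{\delta_{i,0}} .
\end{align*}
The generators $H_{i,\pm r}$ are proportional to the combinations of oscillators
in the exponents, and they span all oscillators. The current $E_i(x)$ is a vertex
operator in the $H_{i,\pm r}$. Its zero mode part is
$v^{-\delta_{i,0}}e^{-\e_i}e^{\e_{i-1}}x^{n_{i-1}-n_i+1}$ times a non-vanishing
function of $\bn$. Translating $\bn$ by $(1,\dots,1)$ and rescaling the vectors
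$\ket\bn$ gives an isomorphism
\begin{equation}\label{shift}
\F^{(s+m)}(v)\simeq\F^{(s)}(q_3^mv),
\end{equation}
up to a scalar twist of the Cartan elements. Tensor products are formed with
\[
\Delta F_i(x)=F_i(x)\otimes1+K^+_i(x)\otimes F_i(x),\quad
\Delta E_i=E_i\otimes K^-_i+1\otimes E_i,\quad
\Delta H=H\otimes1+1\otimes H .
\]
In the last two formulas we omit rescalings by powers of $q$, which play no role.

Fix $u_0,\dots,u_{n-1},\uc_0,\dots,\uc_{m-1}\in\C^\times$. The total Fock space
$\F^{\otimes n}$ is the direct sum of the modules
\[
V=\F^{(s_0)}(v_0)\otimes\dots\otimes\F^{(s_{n-1})}(v_{n-1}),\qquad
v_j=q^{s_j}u_j .
\]
We put $\xi_j=t^{s_j}v_j$, with $j$ read modulo $n$. A {\it weight space}
$V_{\rm wt}\subset V$ is obtained by fixing the total degree and the total value
$\se_i$ of each $n_i$. It is finite-dimensional.

\subsection{Dual currents}
The dressed currents of the dual algebra are $\Fc_l=\sum_{k=0}^{m-1}\Fc^k_l$, where
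\begin{equation}\label{dualF}
\Fc^k_l(y)=\varphi^{(l-1)}_k(y)\varphi^{*(l)}_k(y)\quad(1\le l<n),\qquad
\Fc^k_n(y)=\uc_k\,\varphi^{(n-1)}_k(y)\varphi^{*(0)}_k(y/p).
\end{equation}
We call $l$ the {\it color} and set $\Fc_{l+n}(py)=\Fc_l(y)$. The first formula
makes sense for any number of factors.

These are the currents of \cite[\S\S3.2, 3.3, 4.1]{FJM2} in a different gauge.
There $n_i$ on the $j$-th factor is called $\partial_{i,j}$, and our oscillators
on that factor are
\[
P^i_r=\frac{r}{[r]_q}q_1^{-ir}\qc_1^{-jr}a^{i,j}_{-r},\qquad
\partial^i_r=\frac{r}{[r]_q}q_1^{ir}\qc_1^{\,jr}a^{i,j}_{r}.
\]
Our arguments are $x=q_1^iz$ and $y=\qc_1^{\,l}z$. We have conjugated by
\[
(qq_1)^{\frac12\sum(i+\frac12)\se_i^2}\,(q\qc_1)^{\frac12\sum(j+\frac12)s_j^2}\,
q^{-\frac12\sum(i+j)\partial_{i,j}^2}
\]
and removed a constant $q^{1/2}$ from each current. Transposing $(i,j)$ and
changing the signs of all oscillators and lattice vectors interchanges the two
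families of dressed currents, along with $(m,q_1,u)$ and $(n,\qc_1,\uc)$.

\subsection{$R$ matrix}\label{sub:R}
We use the following properties of the universal $R$ matrix of
\cite[\S2.2]{FJM1}. For $A=\F^{(s)}(v)$ it gives an intertwiner
$V\otimes A\to A\otimes V$, which is a formal series in $1/v$. This intertwiner is
the product of those for the factors of $V$. It maps $U\otimes A$ to $A\otimes U$
for each submodule $U$.

For $V=\F^{(s')}(v')$, put $w=v'/v=\eta^m$ and conjugate $V$ by
$\eta^{\sum in_i}$. The intertwiner then becomes a power series in $\eta$. Its
constant term is the flip composed with the Cartan part of the $R$ matrix, which
is triangular and independent of $v,v'$. Up to a constant, its diagonal is
$q^{\sum n_i\otimes n_i}$ times a power of $q$ that depends only on the degree in
$V$.

Let $\bar R_{s',s}(w)$ be this intertwiner, normalized to send the top vector to
the top vector. Put
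\[
R_{s',s}(w)=q^{\sum_in_i(s)n_i(s')}f_{s-s'}(w)\bar R_{s',s}(w),\qquad
f_c(w)=\prod_{\ell\in\Z}\bigl(1-w\,t^{-\min(c,m\ell)}\pc^{\,\ell}\bigr)^{-1}.
\]
On a product of two Fock spaces define
\[
\cL_k(y;\mu)=\oint\Fc_1(y')\varphi^{*(0)}_k(y)\,\kappa(y'/y;\mu)\dd{y'},\qquad
\kappa(z;\mu)=c_0\frac{\theta(\mu z)}{\theta(\mu)\theta(z)} .
\]
Here $c_0=-q(\pc)_\infty(t)_\infty$, and $|y'/y|$ is slightly less than $1$.

\begin{prop}\label{prop:R}
\begin{enumerate}
\item[(i)] $\bar R_{s',s}(w)$ is rational in $w,q,q_1$, and
$\bar R_{s,s'}(1/w)\bar R_{s',s}(w)=1$.
\item[(ii)] We have
\begin{equation}\label{exch}
\varphi^{*(0)}_k(y)\,R_{s',s}(w)=(-1)^{s'}R_{s',s-1}(w)\,\cL_k(y;t^{s'-s}w).
\end{equation}
\item[(iii)] $\bar R_{s,s}(1)$ is the identity of $\F^{(s)}\otimes\F^{(s)}$.
\item[(iv)] The poles of $R_{s',s}(w)$ are simple. They are among the points
$t^\sigma\pc^{-\ell}$ with $\sigma,\ell\in\Z$ and $\sigma\le\min(s-s',m\ell)$.
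\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app:B}.

\section{$(\E_m,\check\E_n)$ duality}\label{sec:dual}

\subsection{Transfer matrices}
Let $\g=p^{\deg}\prod_i\uc_i^{\,n_i}$, acting on $A=\F^{(k)}(1/w)$. Define
\[
T_k(w)=\Tr_A\bigl(\g\,R_{s_0,k}(v_0w)\cdots R_{s_{n-1},k}(v_{n-1}w)\bigr)
\in\End V_{\rm wt}[[w]],
\]
where the product is the intertwiner $V\otimes A\to A\otimes V$. The $T_k(w)$
commute with each other.

By \cite[Proposition 4.1]{FJM2}, which rests on \cite{FJM1} and \cite{FT}, the
series $T_k(w)$ is a scalar series times $\sum_Mc_{k,M}w^M\mathbf G_{\mu,M}$. Here
$\mathbf G_{\mu,M}$ are the integrals of motion of the first kind with
$\bar p_i=\uc_i/\uc_{i-1}$. The $c_{k,M}$ are normalizing constants, and $\mu$ is
determined by $k$ modulo $m$. Under \eqref{dom} the integrals are taken over unit
circles. Up to a power of $p$, each Taylor coefficient of $T_k(w)$ is holomorphic
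in $u,\uc$ and $|p|<1$.

From \eqref{shift} and $f_{c+m}(w)=f_c(q_3^{-m}w)$ we get
\begin{equation}\label{perT}
T_{k+m}(w)={\rm const}\cdot p^k\,T_k(q_3^{-m}w),
\end{equation}
with a non-zero constant independent of $k$.

\subsection{Dual integrals of motion}
For variables $y,y'$ of colors $l,l'$, let $\omega_{l,l'}(y,y')$ be given by
\[
\omega_{l,l}(y,y')=\frac{\theta(ty'/y)}{\theta(y'/y)},\qquad
\omega_{l,l+1}(y,y')=q^{-1}\theta\Bigl(\frac{y'}{ty}\Bigr),\qquad
\omega_{l+1,l}(y',y)=\theta\Bigl(\frac{y'}{y}\Bigr),
\]
and by $1$ for other pairs. A variable $y_{1,a}$ also counts as the variable
$y_{n+1,a}=py_{1,a}$ of color $n+1$. For $n=2$ the two resulting factors are
multiplied.

Consider a product of currents $\Fc_l(y_{l,a})$, $1\le a\le N_l$. Let $\Omega$ be
the product of $\omega$ over all pairs of its variables, taken in the order in
which they occur. For a function $\psi$ symmetric in each color, put
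\[
I(\psi)=\frac1{\prod_lN_l!}\oint\prod_{l,a}\Fc_l(y_{l,a})\ \frac{\psi}{\Omega}\
\prod_{l,a}\dd{y_{l,a}} .
\]
The integrand does not depend on the order, see Appendix \ref{app:A}. Taking all
$N_l=N$, $Y_l=\prod_ay_{l,a}$ and $|y_{l,a}|=|\qc_1|^l$, define
\begin{equation}\label{DN}
\Dc_N(w)=c_0^{nN}(pq^{-3n})^{N(N-1)/2}\,
I\Bigl(\prod_{l=1}^n\Bigl[\theta\Bigl(\xi_lw\frac{Y_{l+1}}{Y_l}\Bigr)
\prod_{a\ne b}\theta\Bigl(\frac{y_{l,a}}{ty_{l,b}}\Bigr)\Bigr]\Bigr).
\end{equation}
In particular $\Dc_0(w)=\prod_l\theta(\xi_lw)$. The function $\Dc_N$ is
holomorphic on $\C^\times$, and
\begin{equation}\label{perD}
\Dc_N(\pc w)=p^{-N}\prod_l(-\xi_lw)^{-1}\ \Dc_N(w).
\end{equation}

Order the colors increasingly, rescale $y_{l,a}$ by $\qc_1^{\,l}$, and expand the
$n$ theta functions containing $w$ by the triple product formula. This gives the
kernels of \cite[\S4.3]{FJM2} with $\bar\pc_l=u_l/u_{l-1}$. Thus the Laurent
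coefficients of $\Dc_N(w)$ are non-zero multiples of the dual integrals of motion
$\check{\mathbf G}_{\nu,N}$, and every $\nu\in\Z/n\Z$ occurs.

\subsection{Duality}
Let $\B$ and $\Bc$ be the unital subalgebras of $\End V_{\rm wt}$ generated by the
$\mathbf G_{\mu,M}$ and by the $\check{\mathbf G}_{\nu,N}$, respectively. We call
$u$ {\it non-resonant} if $v_j/v_l\notin t^\Z\pc^{\,\Z}$ for $j\ne l$.

\begin{thm}\label{thm:rel}
Assume \eqref{dom}, and let $u,\uc$ be arbitrary.
\begin{enumerate}
\item[(i)] $T_k(w)$ extends to a $\B$-valued meromorphic function on $\C$. Its
poles are among the points $t^\sigma\pc^{-\ell}/v_j$ with
$\sigma\le\min(k-s_j,m\ell)$.
\item[(ii)] Let $k\in\Z$ and $w_0\in\C^\times$. Only finitely many of the functions
\[
\Dc_N(t^{-k}w)\,T_{k-N}(w),\qquad N\ge0,
\]
have a pole at $w_0$, and their principal parts add up to zero.
\item[(iii)] If $u$ is non-resonant, then $\mathbf K_j=\Res_{1/v_j}T_{s_j}$ is
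invertible. For $K\ge1$,
\[
\Dc_K(t^{-K}/\xi_j)=-\sum_{N=0}^{K-1}\Dc_N(t^{-K}/\xi_j)\,
\bigl(\Res_{1/v_j}T_{s_j+K-N}\bigr)\,\mathbf K_j^{-1}.
\]
These $n$ values and \eqref{perD} determine $\Dc_K(w)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:eq}
Assume \eqref{dom}. For all $u\in(\C^\times)^n$ and $\uc\in(\C^\times)^m$, and on
every weight space, $\B=\Bc$.
\end{thm}

Outside \eqref{dom} the integrals of motion are defined in \cite{FJM2} by analytic
continuation. That paper also considers the integrals $\mathbf G^*$,
$\check{\mathbf G}^*$ of the second kind.

\begin{cor}\label{cor}
For generic parameters, not necessarily satisfying \eqref{dom}, the four families
$\mathbf G$, $\mathbf G^*$, $\check{\mathbf G}$, $\check{\mathbf G}^*$ generate the
same subalgebra of $\End V_{\rm wt}$.
\end{cor}

These statements are proved in Appendix \ref{app:F}.

\appendix

\section{Contractions}\label{app:A}

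\subsection{Exchange relations}
Put $C(z)=(t\pc^{[k>k']}z)_\infty/(\pc^{[k\ge k']}z)_\infty$. The definition of
$\tilde\partial$ gives
$\exp(-\sum_rz^r[\tilde\partial^k_r,P^{k'}_r]/r^2)=C(z)$. With $z=y'/y$ and
$\delta=\delta_{k,k'}$, the contraction of $\Fc^k_l(y)\Fc^{k'}_{l'}(y')$ is
therefore
\begin{equation}\label{contr}
\begin{cases}
(qy^2)^\delta\,t^{[k>k']}\,C(z)C(z/t)&(l'=l),\\
y^{-\delta}q^{[k>k']}\,C(z/t)^{-1}&(l'=l+1),\\
(qy)^{-\delta}q^{[k>k']}\,C(z)^{-1}&(l'=l-1).
\end{cases}
\end{equation}
In the last two cases the lattice operators anticommute if $k=k'$. It follows that
$\Fc_l(y)\Fc_{l'}(y')/\omega_{l,l'}(y,y')$ is unchanged when the two currents are
exchanged. The field $\varphi^{*(l)}$ has the same exchange relation with
$\Fc_{l+1}$ as $\Fc_l$ has.

For $l'=l+1$, the poles of this quotient are zeros of
\begin{equation}\label{adj}
(\pc^{[k>k']}z)_\infty\,(t\pc^{[k'>k]}/z)_\infty .
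\end{equation}
For $l'=l$, the quotient has no poles after multiplication by
$\theta(z/t)\theta(1/tz)$. Hence \eqref{DN} is holomorphic in the parameters on
the connected domain
\begin{equation}\label{dom0}
|q_1|<1,\qquad |t|<|\qc_1|<1 .
\end{equation}

\subsection{Products of integrals}\label{sub:sym}
For general kernels we work in the part of \eqref{dom0} where
\begin{equation}\label{dom1}
|q_1|<|t|<\varrho<1,\qquad \varrho=|\qc_1|.
\end{equation}
We integrate each term $\Fc^k_l(y)$ over its own circle $|y|=|q_1|^k\varrho^l$. By
\eqref{contr}, any product of currents converges on these circles, and $\omega$
has no zeros there. For $\Dc_N$ and $\cL_k$ the new circles give the same integrals
as before, since by \eqref{adj} the factor $|q_1|^k$ can be deformed to $1$.

Consider the integral of a product of currents against a kernel $h$. Its
{\it symbol} $\psi$ is the sum of $h\Omega$ over all permutations that preserve
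colors. Permuting the integration variables shows that the integral equals
$I(\psi)$. In particular, the symbol of $I(\psi')I(\psi)$ is
\begin{equation}\label{shuffle}
\sum_{J\sqcup I}\psi'(y_J)\,\psi(y_I)\prod_{j\in J,\,i\in I}\omega(y_j,y_i).
\end{equation}

\section{Proof of Proposition \ref{prop:R}}\label{app:B}

\subsection{Intertwiners}

\begin{lem}\label{lem:sl2}
Consider two tensor products of Fock modules of the same level and total charge,
and a map between them which is homogeneous for the weight. If it commutes with all
$F_i(x)$, or with all $E_i(x)$, then it is an intertwiner.
\end{lem}

\begin{proof}
Each pair $E_{i,-r},F_{i,r}$ generates an integrable action of
$U_q\mathfrak{sl}_2$. A non-zero homogeneous map of finite-dimensional
$U_q\mathfrak{sl}_2$ modules that commutes with $F$ has weight $\le0$. It commutes
with $E$ if its weight is $0$. The $m$ roots of the $E_i$ add up to zero, so all
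these weights vanish. The case of $E$ is symmetric.
\end{proof}

Consider $U\otimes\F^{(s')}(\eta^m)$, with the second factor conjugated by
$\eta^{\sum in_i}$. Then
\begin{equation}\label{limit}
\Delta F_i=F_i\otimes1+O(\eta),\qquad \eta\,\Delta E_i=1\otimes E_i+O(\eta).
\end{equation}

\begin{proof}[Proof of (i)]
The top vector of a Fock module is cyclic for the $F_i$ alone. Indeed, a product of
currents applied to it is a non-zero function times
$\exp\bigl(\sum_{i,r}p_{i,r}(P^i_r-P^{i-1}_r)/r\bigr)\ket\bn$. Here $p_{i,r}$ are
the power sums of the arguments of the $F_i$. Every $\bn$ of the given charge occurs
with arbitrarily many arguments, so the coefficients span the module. The same holds
for the $E_i$.

By \eqref{limit}, each graded component of a product of two Fock modules is spanned
at $\eta=0$ by finitely many words applied to the top vector. The same words span it
for generic $\eta$. So $\bar R$ is the unique solution of a linear system with
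rational coefficients. Both assertions follow.
\end{proof}

Next we construct intertwiners from the first formula in \eqref{dualF}. By
\cite[Theorem 3.6]{FJM2}, the vertical subalgebras of the two algebras commute. So
these $\Fc_l$ commute with $F_i$ for $i\ne0$. To treat $F_0$, put
\[
\varphi_{-1}(y)=v^{-1}\varphi_{m-1}(\pc y)\,qt^{-s},\qquad
\varphi^*_{-1}(y)=v\,\varphi^*_{m-1}(\pc y)\,qt^{s}
\]
on $\F^{(s)}(v)$. Conjugate each factor by $q^{-sn_{m-1}}$, and write $e^{\e_{-1}}$
for $v^{-1}e^{\e_{m-1}}\pc^{\,n_{m-1}+1/2}$. Then $F_0$ and
$\varphi_k,\varphi^*_k$, $-1\le k\le m-2$, are given by the formulas for $F_1$ and
$\varphi_{k+1},\varphi^*_{k+1}$ with all indices lowered by one. Hence
\begin{equation}\label{rot}
\sum_{k=-1}^{m-2}\Fc^k_l(y)\ \text{ commutes with }F_0,\qquad
\Fc^{-1}_l(y)=\Fc^{m-1}_l(\pc y)\,\frac{\xi_l}{t\,\xi_{l-1}} .
\end{equation}
The $\xi_j$ are evaluated on the argument of the current. Lemma \ref{lem:sl2} now
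shows that
\begin{equation}\label{mode}
\Fc_{1,\ell}=\oint y^\ell\Fc_1(y)\dd y\quad\text{is an intertwiner if}\quad
\xi_1/(t\xi_0)=\pc^{\,\ell}.
\end{equation}

\begin{lem}\label{lem:L}
Let $A=\F^{(s)}(v)$, $A'=\F^{(s-1)}(v)$, $W=\F^{(s')}(wv)$ and $\mu=t^{s'-s}w$. Then
\[
L=\oint\!\!\oint\Fc_2(y')\Fc_1(y)\,\kappa(y'/y;\mu)\dd y\dd{y'}\ :\
A'\otimes W\otimes A\to A\otimes W\otimes A'
\]
is an intertwiner.
\end{lem}

\begin{proof}
$L$ is a convergent sum of products of modes, so it commutes with $F_i$ for $i\ne0$.
Under $y\to\pc y$ and $y'\to\pc y'$ the kernel is multiplied by $\mu$ and
$\mu^{-1}$. These are the factors that \eqref{rot} attaches to $\Fc_1$ and $\Fc_2$.
So, after a change of variables, the upper index $m-1$ may be replaced by $-1$ in
both currents. By \eqref{adj} no pole is crossed when the contours are restored.
Thus $L$ commutes with $F_0$, and Lemma \ref{lem:sl2} applies.
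\end{proof}

\subsection{The exchange relation}

\begin{proof}[Proof of (ii)]
Up to sign, $L=\sum_k\oint\varphi_k(y)\otimes\cL_k(y;\mu)\dd y$. Consider the
intertwiner
\[
\Xi=(1\otimes\bar R_{s',s-1})\,L\,(1\otimes\bar R_{s',s})^{-1}:\
A'\otimes A\otimes W\to A\otimes A'\otimes W .
\]
The Laurent coefficients of $\kappa$ in $z$ are proportional to
$(1-\mu\pc^{\,r})^{-1}$, so $L$ is a power series in $w$. In the gauge
\eqref{limit}, $\Xi$ is therefore a series in $\eta$ with finitely many negative
powers.

The leading coefficient of $\Xi$ commutes with $F_i\otimes1$ and with
$1\otimes E_i$. By Lemma \ref{lem:sl2} and the irreducibility of $W$, it is
$\Xi'\otimes1$ for an intertwiner $\Xi':A'\otimes A\to A\otimes A'$. Subtracting it
and repeating, we find that all coefficients have this form.

Each $\Xi'$ preserves the degree and can be written as
$\sum_k\oint\varphi_k(y)\otimes\Phi_k(y)\dd y$. We compare it with the intertwiner
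$\Fc_{1,0}$. The modes of the $\varphi_k$ are linearly independent. So commutation
with $\Delta H$ forces $\Phi_k(y)$ to have the same commutators with the oscillators
as $\varphi^*_k(y)$. Hence $\Phi_k(y)=\varphi^*_k(y)c_k(\bn)$ for some functions
$c_k$.

Now take the part of $[\Delta F_i,\Xi']$ which adds $\e_k$ to the weight of the first
factor. For $k\ne i$ its vanishing gives $c_k(\bn+\e_i-\e_{i-1})=c_k(\bn)$. So $c_k$
is constant. For $k=i$ it is then $c_i-c_{i-1}$ times a non-zero operator. Thus all
$c_k$ are equal, and
\[
\bar R_{s',s-1}(w)\,\cL_k(y;\mu)=\rho(w)\,\varphi^{*(0)}_k(y)\,\bar R_{s',s}(w)
\]
for a scalar $\rho(w)$ independent of $k$.

To find $\rho$, take $k\equiv s-1$ modulo $m$ and the matrix element between top
vectors. Only $\Fc^k_1$ contributes. With $\ell=n_k(s)-n_k(s')=\lceil(s-s')/m\rceil$
we get
\[
\rho=(-1)^{s'+1}q^{n_k(s')-1}\frac{c_0}{\theta(\mu)}
\oint\frac{z^{-\ell}\,\theta(\mu z)}{(z)_\infty(t/z)_\infty}\dd z
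=(-1)^{s'}q^{n_k(s')}\frac{(\mu t\pc^{\,\ell})_\infty}{(\mu\pc^{\,\ell})_\infty},
\]
by Ramanujan's ${}_1\psi_1$ sum. The last ratio is $f_{s-s'}(w)/f_{s-s'-1}(w)$. This
proves \eqref{exch}.
\end{proof}

\subsection{Poles}

\begin{lem}\label{lem:cog}
Each series $\varphi^*_k(y)$ is injective. A vector of
$\F^{(s)}(v)\otimes\F^{(s')}(v')$ killed by all lowering modes of
$\varphi^{*(0)}_k$, $\Delta H_{i,r}$ and $\Delta E_i$ is a multiple of the top vector.
\end{lem}

\begin{proof}
Let $h\ne0$ be a polynomial in the $P^i_r$. The annihilation part of $\varphi^*_k(y)$
turns it into a polynomial in $1/y$ of some degree $d_k\ge0$. The lowest power of $y$
in $\varphi^*_k(y)h\ket\bn$ is then exactly $y^{-n_k-d_k+1/2}$. This gives
injectivity.

The coefficient of $y^{-N+1/2}$ is lowering if and only if $N>n_k(s)$. If all lowering
modes kill $h\ket\bn$, then $n_k+d_k\le n_k(s)$ for all $k$. Summing over $k$ gives
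$\ket\bn=\ket s$ and $d_k=0$. So $h$ is killed by all $\tilde\partial^k_r$. These span
the annihilators because $q_3$ is not a root of unity. Hence $h$ is constant.

Our vector therefore has the form $\ket s\otimes x$. From $\Delta H$ we see that $x$
contains no oscillators. From $\Delta E_i$ we see that $x$ is killed by the lowering
modes of $E_i$. The lowest mode of $E_i$ that does not kill $\ket\bn$ sends it to a
multiple of $\ket{\bn-\e_i+\e_{i-1}}$. None of these $m$ moves is lowering only if
$n_0\ge\dots\ge n_{m-1}\ge n_0-1$, that is, if $\ket\bn=\ket{s'}$.
\end{proof}

Let $x$ have size $d>0$. By the lemma, $R_{s',s}x$ is recovered holomorphically in
$w$ from its images under the lowering modes. By \eqref{exch} and the intertwining
property, these images involve only $\cL_k$ and the operators $R_{s',s-1}$,
$R_{s',s}$ in sizes less than $d$. The poles of $\cL_k(y;t^{s'-s}w)$ are simple and
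lie in $t^{s-s'}\pc^{\,\Z}$. For different exponents of $t$ these sets are disjoint.
Induction on $d$ gives
\begin{equation}\label{weak}
\text{the poles of $R_{s',s}$ are simple and lie in }
\bigcup_{\sigma\le s-s'}t^\sigma\pc^{\,\Z}.
\end{equation}

\begin{proof}[Proof of (iii)]
The functions $f_0$ and $f_1$ have a pole at $w=1$. So by \eqref{weak},
$\bar R_{s',s}$ is regular there when $|s-s'|\le1$. Denote its value by
$\bar R_{s-s'}$. Let $S$ be the intertwiner $\Fc_{1,0}$ on $\F^{(s-1)}\otimes\F^{(s)}$,
normalized on the top vector.

At $\mu=t^{-1}$ the kernel $\kappa$ is proportional to the exchange factor of
$\varphi^*$ and $\Fc_1$. Its residue at $\mu=1$ is constant. So \eqref{exch} gives
\[
\varphi^{*(0)}_k\bar R_1=\bar R_0\,\varphi^{*(0)}_kS,\qquad
\varphi^{*(0)}_k\bar R_0=\bar R_{-1}S\,\varphi^{*(0)}_k,
\]
where the constants are fixed by the top vectors. Also $\bar R_{-1}=\bar R_1^{-1}$ by
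(i).

Suppose that $\bar R_0=1$ and $\bar R_1=S$ in sizes less than $d$, for all $s$. Then in
size $d$ the images of $\bar R_0-1$ and $\bar R_1-S$ are killed by all the lowering
modes of Lemma \ref{lem:cog}. Hence they vanish.
\end{proof}

The next argument is taken from \cite{KKKO}.

\begin{lem}\label{lem:K}
Suppose that $\bar R:M_1\otimes M_2\to M_2\otimes M_1$ is regular at the given
parameters. Then every non-zero submodule $U\subset M_2\otimes M_1$ contains the top
vector.
\end{lem}

\begin{proof}
By (iii), the intertwiner
$(M_2\otimes M_1)\otimes M_2\to M_2\otimes(M_2\otimes M_1)$ is $1\otimes\bar R$. It
maps $U\otimes M_2$ into $M_2\otimes U$. Let $Y\subset M_1$ be the smallest subspace
with $U\subset M_2\otimes Y$. Then $\bar R(Y\otimes M_2)\subset U$. The form of
$\Delta$ shows that $Y$ is stable under $H$, then under $E$ and $F$. So $Y=M_1$.
\end{proof}

\begin{proof}[Proof of (iv)]
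By \eqref{weak} it remains to exclude $w_0=t^\sigma\pc^{-\ell}$ with $\sigma>m\ell$. By
\eqref{exch} and the injectivity of $\varphi^*_k$, it is enough to treat $s-s'=\sigma$.

In this case $R_{s',s-1}$ is regular at $w_0$. The residue of $\cL_k$ is proportional to
$y^{-\ell}\Fc_{1,\ell}\,\varphi^{*(0)}_k(y)$. By \eqref{mode}, $\Fc_{1,\ell}$ is an
intertwiner on $\F^{(s'-1)}\otimes\F^{(s)}$. It raises the size by $\sigma-m\ell>0$. So
the image of $R_{s',s-1}\Fc_{1,\ell}$ is a submodule without the top vector. It is zero
by Lemma \ref{lem:K}. Now \eqref{exch} gives $\Res_{w_0}R_{s',s}=0$.
\end{proof}

\section{An identity of theta functions}\label{app:C}

For $x=(x_1,\dots,x_b)$ and $y=(y_1,\dots,y_b)$, let $Z_b(x;y|\xi)$ be the sum over all
permutations of $y$ of
\[
\prod_{a=1}^b\frac{\theta(\xi t^{-a}y_a/x_a)}{\theta(\xi t^{-a})}
\prod_{a<a'}\frac{\theta(ty_{a'}/y_a)}{\theta(y_{a'}/y_a)}\,
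\theta\Bigl(\frac{y_a}{x_{a'}}\Bigr)\theta\Bigl(\frac{y_{a'}}{tx_a}\Bigr).
\]
This is the elliptic domain wall partition function \cite{PRS}, \cite{Ro}. It is
holomorphic in $x,y$. It is also symmetric in $x$: the exchange of $x_a$ and $x_{a+1}$
reduces to $b=2$, where it is the three-term relation for $\theta$. Inspecting the
summands gives
\begin{align}
Z_b\big|_{y_b\to\pc y_b}&=t^b\xi^{-1}\prod_a(-x_a/y_b)\ Z_b,\label{Z1}\\
Z_b\big|_{y_b=x_b}&=t^{b-1}\prod_{a<b}\theta\Bigl(\frac{y_a}{tx_b}\Bigr)
\theta\Bigl(\frac{x_b}{tx_a}\Bigr)\ Z_{b-1}.\label{Z2}
\end{align}
For $\xi=1$ these properties determine $Z_b$ inductively, and we find
\begin{equation}\label{Z3}
Z_b(x;y|1)=t^{b(b-1)/2}\,\theta(1/t)^{-b}\prod_{a,a'}\theta\Bigl(\frac{y_{a'}}{tx_a}\Bigr).
\end{equation}
In the domain \eqref{dom1}, and for non-resonant $u$, put
\[
X_{j,b}=c_0^{nb}q^{-nb(b-1)/2}\,I\Bigl(\prod_{l=1}^nZ_b(y_l;y_{l+1}|\xi_l/\xi_j)\Bigr).
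\]

\begin{prop}\label{prop:Bax}
For $K\ge0$ we have
$\displaystyle\sum_{N+b=K}(-1)^b\,\Dc_N(t^{-K}/\xi_j)\,X_{j,b}=0$.
\end{prop}

\begin{proof}
The case $K=0$ is clear. For $K\ge1$ we show that the symbol is the supertrace of an
endomorphism of an acyclic complex.

Let $x=y_l$ and $y=y_{l+1}$ be the two groups of $K$ variables of adjacent colors. Put
$\xi=\xi_l/\xi_j$ and $\mu=\xi t^{-K}$. For $I,I'\subset\{1,\dots,K\}$ with complements
$J,J'$, write $X_J=\prod_{a\in J}x_a$ and $Y_{J'}=\prod_{a\in J'}y_a$. When $|I|=|I'|=b$,
set
\begin{align*}
\mathsf V(I)&=\prod_{\substack{a,a'\in J\\ a\ne a'}}\theta\Bigl(\frac{x_a}{tx_{a'}}\Bigr)
\prod_{a\in J,\,i\in I}\frac{\theta(tx_i/x_a)}{\theta(x_i/x_a)},\\
\mathsf W(I,I')&=Z_b(x_I;y_{I'}|\xi)\,\theta\Bigl(\mu\frac{Y_{J'}}{X_J}\Bigr)
\prod_{i\in I,\,a\in J'}\theta\Bigl(\frac{y_a}{x_i}\Bigr)
\prod_{a\in J,\,i\in I'}\theta\Bigl(\frac{y_i}{tx_a}\Bigr).
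\end{align*}
Let $M_l^{(b)}$ be the matrix with entries $\mathsf V(I)\mathsf W(I,I')$. We apply
\eqref{shuffle} and use $\binom K2=\binom b2+bN+\binom N2$. The symbol of our sum is then
a constant times
\begin{equation}\label{str}
\sum_{N+b=K}(-1)^b(pt^n)^{N(N-1)/2}\,\Tr\bigl(M_1^{(b)}\cdots M_n^{(b)}\bigr).
\end{equation}

Define a matrix $d_l$ whose only non-zero entries are
\[
d_l(I,I\setminus i)=\prod_{a\in J}\frac1{x_a\theta(x_i/x_a)},\qquad i\in I .
\]
The function $x_a\theta(x_i/x_a)$ is antisymmetric in $a,i$. Rescale the basis vector $I$
by the product of these functions over the pairs in $J$. Then $d_l$ becomes exterior
multiplication by a non-zero vector of $\C^K$. So it is an acyclic differential. We claim
that
\begin{equation}\label{chain}
M_l^{(b)}d_{l+1}=t^{K-b}\,d_l\,M_l^{(b-1)} .
\end{equation}

Take $|I|=b$ and $|I'|=b-1$, and consider
\[
\Phi(\zeta)=Z_b(x_I;y_{I'},\zeta|\xi)\,\theta\Bigl(\frac{\mu Y_{J'}}{\zeta X_J}\Bigr)
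\frac{\prod_{a\in J}\theta(\zeta/tx_a)}
{\prod_{i\in I}\theta(\zeta/x_i)\prod_{a\in J'}\theta(\zeta/y_a)} .
\]
By \eqref{Z1} and the choice of $\mu$, we have $\Phi(\pc\zeta)=\pc^{-1}\Phi(\zeta)$. So the
residues of $\Phi\,d\zeta$ at the points $y_a$, $a\in J'$, and $x_i$, $i\in I$, add up to
zero. Evaluate the latter by \eqref{Z2}, and multiply the relation by
\[
Y_{J'}^{-1}\prod_{i\in I,\,a\in J'}\theta(y_a/x_i)\prod_{a\in J,\,i\in I'}\theta(y_i/tx_a).
\]
The result is
\[
\sum_{a\in J'}\mathsf W(I,I'\cup a)\,d_{l+1}(I'\cup a,I')
=\sum_{i\in I}\beta_i\,\mathsf W(I\setminus i,I'),
\]
where
\[
\beta_i=t^{b-1}(-x_i)^{b-K}\,
\frac{\prod_{a\ne i}\theta(x_i/tx_a)}{\prod_{a\in I\setminus i}\theta(x_i/x_a)} .
\]
On the other hand,
\[
\frac{\mathsf V(I)}{\mathsf V(I\setminus i)}=
\prod_{a\in J}\frac{-tx_i/x_a}{\theta(x_i/x_a)\,\theta(x_i/tx_a)}
\prod_{a\in I\setminus i}\frac{\theta(x_i/x_a)}{t\,\theta(x_i/tx_a)} .
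\]
Hence $\beta_i\mathsf V(I)=t^{K-b}d_l(I,I\setminus i)\mathsf V(I\setminus i)$, which is
\eqref{chain}.

Since $y_{n+1}=py_1$, we have $d_{n+1}=p^{b-K}d_1$ on the rows with $|I|=b$. So the maps
$(pt^n)^{N(N-1)/2}M_1^{(b)}\cdots M_n^{(b)}$ commute with $d_1$. Their supertrace
\eqref{str} is therefore zero.
\end{proof}

We have $\Dc_0(t^{-K}/\xi_j)\ne0$ for $K\ge1$. So Proposition \ref{prop:Bax} expresses the
$X_{j,b}$ recursively through the $\Dc_N$. We use this to continue $X_{j,b}$ to the whole
domain \eqref{dom0}. The proposition remains true there.

\section{Residues of transfer matrices}\label{app:D}

In this appendix $u$ is non-resonant, and $T_k$ is a Laurent series in $p$ whose
coefficients are meromorphic in $w$.

\begin{prop}\label{prop:res}
Let $w_0=t^\sigma\pc^{-\ell}/v_j$ with $\sigma\le m\ell$. For $b\ge0$,
\[
\Res_{w_0}T_{s_j+\sigma+b}=\Res_{w_0}T_{s_j+\sigma}\cdot(-p^\ell)^bX_{j,b}.
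\]
Here $X_{j,b}$ stands for its Laurent series in $p$, which has finitely many negative powers.
\end{prop}

By \eqref{perT} we may take $\ell=0$ and $\sigma=-a\le0$. We first work in the domain
\eqref{dom1}, with generic $q,q_1$. There the product $f_c$ diverges, so we replace it by the
convergent product $f_c/((1-w)f_0)$. Under \eqref{dom} this would change $T_k$ by a factor
which is independent of $k$, and finite and non-zero at $w_0$. The proof of \eqref{exch} used
only $|t|,|q_1|<1$. The order of the poles of $\bar R$ is unchanged, by rationality.

On a product of two Fock spaces let $S_b=I(1)$, with $b$ variables of color $1$.

\begin{lem}\label{lem:S}
Put $\gamma=\varphi^{*(0)}_{k_1}(y_1)\cdots\varphi^{*(0)}_{k_b}(y_b)$. Then
\[
\cL_{k_1}(y_1;t^{-1})\cdots\cL_{k_b}(y_b;t^{-b})=\mathsf a_b\,\gamma\,S_b,\qquad
\mathsf a_b=q^{b-b(b-1)/2}\bigl(c_0/\theta(1/t)\bigr)^b .
\]
For $a\ge0$, the map $S_b:\F^{(s)}\otimes\F^{(s-a+b)}\to\F^{(s+b)}\otimes\F^{(s-a)}$ is
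surjective.
\end{lem}

\begin{proof}
We have the partial fraction expansion
\[
\prod_{i=1}^b\frac{\theta(z_i/t)}{\theta(z_i)}
=\sum_{i=1}^b\frac{\theta(1/t)\,\theta(t^{-b}z_i)}{\theta(t^{-b})\,\theta(z_i)}
\prod_{i'\ne i}\frac{\theta(z_{i'}/tz_i)}{\theta(z_{i'}/z_i)} .
\]
Indeed, under a common rescaling of the $z_i$ both sides have the same residues and the same
multiplier $t^b\ne1$. Comparing symbols, it gives
\[
S_{b-1}\cL_k(y;t^{-b})=q^{2-b}c_0\,\theta(1/t)^{-1}\,\varphi^{*(0)}_k(y)S_b .
\]
The first assertion follows by induction.

The operator $S_b$ is holomorphic in $q$ for $|t|>|q_1|$, a region which includes $q=1$. At
$q=1$ the fields $\varphi_k,\varphi^*_k$ are free fermions and $S_b=\Fc_{1,0}^{\,b}/b!$. Here
$\Fc_{1,0}$ is the lowering operator of the integrable $\mathfrak{sl}_2$ which moves fermions
between the two factors. Its $b$-th power maps weight $b-a$ onto weight $-a-b$. So $S_b$ is
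surjective for generic $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
{\it Step 1: reduction to $j=0$.}
Let $\Pi$ apply $\g$ to the first factor of $V$ and move that factor to the end. The $R$ matrix
commutes with $\g\otimes\g$. By cyclicity of the trace, $\Pi$ conjugates $T_k$ into the transfer
matrix of the rotated tensor product. We have
\begin{equation}\label{gconj}
\g\varphi_k(y)\g^{-1}=\uc_k\varphi_k(py),\qquad
\g^{-1}\varphi^*_k(y)\g=\uc_k\varphi^*_k(y/p).
\end{equation}
So $\Pi$, taken with the sign of the permutation of odd factors, conjugates $\Fc_l$ into
$\Fc_{l-1}$. The definition of $X_{j,b}$ is invariant under this rotation.

\smallskip
{\it Step 2: the singular factor.}
Put $s=s_0$ and $R^\natural_b=\Res_{t^{-a}}R_{s,s-a+b}$. Iterating \eqref{exch} and using Lemma
\ref{lem:S}, we get
\[
\gamma R^\natural_b=(-1)^{sb}\mathsf a_b\,R^\natural_0\,\gamma\,S_b .
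\]
The $\varphi^*_k$ are injective, so $R^\natural_b$ vanishes on the kernel of $S_b$. As $S_b$ is
surjective, there is a unique $\Gamma$ with
\begin{equation}\label{Gamma}
R^\natural_b=(-1)^{sb}\mathsf a_b\,\Gamma S_b,\qquad \gamma\,\Gamma=R^\natural_0\,\gamma .
\end{equation}

\smallskip
{\it Step 3: the other factors.}
Write $V=\F^{(s)}\otimes W$, $A=\F^{(s-a+b)}$ and $A'=\F^{(s-a)}$. Let $R_{W,A}$ be the product
of the remaining $R$ matrices. The operator $S_b$ contains $b$ fields $\varphi^*$ acting on the
auxiliary space. We move them through $R_{W,A}$ by \eqref{exch}, one factor at a time. With
$|s|=\sum_js_j$, this gives
\[
(-1)^{sb}(S_b\otimes1)(1\otimes R_{W,A})=(-1)^{b|s|}(1\otimes R_{W,A'})\,\mathcal S .
\]
The operator $\mathcal S$ acts on the $n+1$ factors of $\F^{(s)}\otimes W\otimes A$. It is
obtained from $S_b$ by replacing the $i$-th current $\Fc_1(y_{1,i})$ with
\[
\oint\Fc_n(y_{n,i})\cdots\Fc_1(y_{1,i})
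\prod_{l=1}^{n-1}\kappa\Bigl(\frac{y_{l+1,i}}{y_{l,i}};\frac{\xi_l}{\xi_0}t^{-i}\Bigr)
\prod_{l=2}^n\dd{y_{l,i}} .
\]
Here all $n$ currents are given by the first formula in \eqref{dualF}. The identity first holds
for $|y_{1,1}|\gg\dots\gg|y_{1,b}|$. It extends to the circles of \S\ref{sub:sym}, because the
products of currents converge there.

To compute the symbol, we symmetrize in the colors $n,n-1,\dots,2$ in turn. Each step produces a
function $Z_b$, which is symmetric in the next color. So the symbol of $\mathcal S$ is
\begin{equation}\label{open}
\prod_{l=1}^{n-1}c_0^bq^{-b(b-1)/2}Z_b(y_l;y_{l+1}|\xi_l/\xi_0).
\end{equation}

\smallskip
{\it Step 4: the trace.}
Order the currents of $\mathcal S$ by decreasing color. Its integrand is a sum of operators
$\gamma'\otimes\Psi\otimes\gamma$. Here $\gamma'$ is a product of $b$ fields $\varphi$, and
$\gamma:A\to A'$ is a product of $b$ fields $\varphi^*$. Carry $\gamma$ around the trace and
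apply \eqref{Gamma}. The trace over $A$ becomes a trace over $A'$, and
\[
\Res_{w_0}T_{s-a+b}=(-1)^{b|s|}\,\mathsf a_b\,\Res_{w_0}T_{s-a}\cdot X .
\]
The operator $X$ is obtained from $\mathcal S$ by replacing $\gamma'\otimes\Psi\otimes\gamma$
with $\g^{-1}\gamma\g\gamma'\otimes\Psi$. By \eqref{gconj} and the sign rule, this turns the last
current into $(-1)^{|s|-1}$ times the current $\Fc_n$ of \eqref{dualF}. By \eqref{contr}, the
resulting series in $p$ converges for $0<|p|\le\varrho^n$, and $\varrho$ may be taken close to
$1$.

The kernel is unchanged, but the colors $n$ and $1$ are now adjacent. So the symbol \eqref{open}
acquires the factor $\prod_{i,i'}q^{-1}\theta(py_{1,i'}/ty_{n,i})$. By \eqref{Z3}, this factor
times $\mathsf a_b$ equals $c_0^bq^{-b(b-1)/2}Z_b(y_n;y_{n+1}|1)$. Hence
$(-1)^{b|s|}\mathsf a_bX=(-1)^bX_{0,b}$, as required.

\smallskip
{\it Step 5: continuation.}
In \eqref{dom0}, $p^{-b/2}X_{j,b}$ is holomorphic in $p$ on the annulus $|t|^n<|p|<1$. Its Laurent
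coefficients are meromorphic on the connected domain $|q_1|,|t|<1$. So are the coefficients of the
two residues. The identity therefore extends to \eqref{dom}.
\end{proof}

It is convenient to collect the transfer matrices into one matrix,
\[
\cT_{\alpha,\beta}(w)=T_{\alpha-\beta}(t^{-\beta}w),\qquad \alpha,\beta\in\Z .
\]
Let $v_jw_j=t^{\beta_j}q_3^{m\ell}$, and put $\alpha_j=\beta_j+s_j+m\ell$. By Proposition
\ref{prop:R}(iv), the entry $\cT_{\alpha,\beta}$ is regular at $w_j$ unless $\alpha\ge\alpha_j$ and
$\beta\ge\beta_j$. Proposition \ref{prop:res} gives
\begin{equation}\label{rank1}
\Res_{w_j}\cT_{\alpha,\beta}=(-p^\ell)^{\alpha-\alpha_j}X_{j,\alpha-\alpha_j}\,
\Res_{w_j}\cT_{\alpha_j,\beta}\qquad(\alpha\ge\alpha_j).
\end{equation}

By Proposition \ref{prop:R}(iii), $\mathbf K_0$ is a non-zero scalar times
$\bar R_{W,\F^{(s_0)}}\Pi$. So $\mathbf K_0$ is invertible, and by rotation so is every
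$\mathbf K_j$. Hence the $X_{j,b}$ commute with the transfer matrices. Thus \eqref{rank1} says that
each residue of $\cT$ is a matrix of rank one with commuting entries.

\section{Baxter polynomials}\label{app:E}

Put $z_{i+m\ell}=\uc_ip^{\ell+1/2}$ for $0\le i<m$, and $\zeta_i=z_i/z_{i-1}$. Then
$\zeta_0\cdots\zeta_{m-1}=p$. Let $\g_k$ be the eigenvalue of $\g$ on $\ket k$, so that
$\g_{k+1}=z_k\g_k$. In size $d$, the eigenvalues of $\g/\g_k$ are monomials of degree $d$ in
$\zeta=(\zeta_0,\dots,\zeta_{m-1})$. So $T_k/\g_k$ is a power series in $\zeta$. Define the entire
function
\[
\Theta_k(w)=\prod_j\prod_{\beta\ge0}f_{k-s_j}(t^\beta v_jw)^{-1}.
\]
Its zeros are the points listed in Theorem \ref{thm:rel}(i). They are simple for non-resonant $u$.

We regard a partition $\lambda$ as a set of boxes $(a,b)$, $a,b\ge0$. Its sets of addable and
removable boxes are ${\rm Add}\,\lambda$ and ${\rm Rem}\,\lambda$.

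\begin{prop}\label{prop:Q}
There are commuting polynomials $Q_k(w)$ with coefficients in $\End V_{\rm wt}[[\zeta]]$ such that
$Q_k(0)=1$, $Q_{k+m}(w)=Q_k(q_3^{-m}w)$, and
\begin{equation}\label{qchar}
T_k(w)=\sum_\lambda
\frac{\prod_{(a,b)\in{\rm Add}\,\lambda}Y_{k+a-b}(t^aw)}
{\prod_{(a,b)\in{\rm Rem}\,\lambda}Y_{k+a-b}(t^{a+1}w)},
\end{equation}
where
\[
Y_k(w)=c\,\g_k\,q^{\sum n_i(k)\se_i}\prod_jf_{k-s_j}(v_jw)\ \frac{Q_k(w)}{Q_k(tw)} .
\]
The constant $c$ is a power of $q$ depending only on $V_{\rm wt}$.
\end{prop}

\begin{proof}
Let $u$ be non-resonant. Write $Y_k=\g_k\prod_jf_{k-s_j}(v_jw)\,\bar Y_k$, and divide \eqref{qchar}
by $\g_k\prod_jf_{k-s_j}(v_jw)$. The ratio
\[
\frac{f_{c+1}(tw)f_{c-1}(w)}{f_c(w)f_c(tw)}
\]
is rational, and finite and non-zero at $0$ and $\infty$. So the term of $\lambda$ is a monomial of
degree $|\lambda|$ in $\zeta$, times such a function, times a monomial in the $\bar Y$.

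By \S\ref{sub:R} and Proposition \ref{prop:R}(i), the coefficients in $\zeta$ of the left side are
rational in $w$ and regular at $0$ and $\infty$. The constant term is invertible at both points. Hence
\eqref{qchar} has a unique solution $\bar Y_k$ with the same properties.

By \S\ref{sub:R} we have $T_k(0)=c\Tr_A(\g\,q^{\sum n_i\se_i})$. The character of a Fock module is a
sum over partitions, so $Y_k(0)$ is as stated. Put
\[
Q_k(w)=\prod_{\beta\ge0}\bar Y_k(t^\beta w)/\bar Y_k(0).
\]
Periodicity follows from \eqref{perT} and uniqueness. It remains to show that $Q_k$ is a polynomial.

Let $\tau$ raise the index of $\cT$ by one, so that $w\tau=t^{-1}\tau w$ and
$\cT=\sum_k\tau^kT_k(w)$. Put $\Lambda_i=Y_{i+1}/Y_i$. Reading partitions as sets of occupied
positions, we can write \eqref{qchar} as
\[
\cT=\lim_{L\to\infty}\ \cdots\bigl(1+\tau\Lambda_{1-L}(t^{1-L}w)\bigr)
\bigl(1+\tau\Lambda_{-L}(t^{-L}w)\bigr)\,\tau^{-L}Y_{-L}(w),
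\]
compare \cite{NPS}. Cutting the product at the index $k$ gives $\cT=\cT_+\tau^kY_k(w)\cT_-$. Here
$\cT_\pm$ is a series in $\tau^{\pm1}$ with constant term $1$. After rescaling $\tau$ by $z_k$, both
are band matrices modulo any power of $\zeta$.

Let $\mathsf M_L(w)$ be the minor of $\cT$ with rows $k-L<\alpha\le k$ and columns $-L<\beta\le0$. The
factorization restricts exactly to $\alpha\le k$, $\beta\le0$. Truncation at $-L$ changes it only near
the far corner. So, modulo a given power of $\zeta$ and for large $L$,
\[
\mathsf M_L(w)=\mathsf U(t^Lw)\prod_{\beta=0}^{L-1}Y_k(t^\beta w),
\]
with $\mathsf U$ holomorphic and invertible at $0$. Consequently
\[
Q_k(w)=\lim_{L\to\infty}\Theta_k(w)\,\mathsf M_L(w)/\mathsf M_L(0).
\]
All poles of the entries of $\mathsf M_L$ are zeros of $\Theta_k$. By \eqref{rank1}, the poles of
$\mathsf M_L$ itself are simple. So each coefficient of $Q_k$ in $\zeta$ is a limit of entire
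functions, and it is entire by the maximum principle.

Finally, $Q_k(w)=\bar Y_k(0)^{-1}\bar Y_k(w)Q_k(tw)$. Modulo a power of $\zeta$ this is a triangular
system for the coefficients of $Q_k$, and its matrix has a limit at $w=\infty$. The diagonal of the
limit depends neither on that power nor on $u$. So all coefficients are $O(|w|^C)$ for one constant
$C$, and $Q_k$ is a polynomial of degree at most $C$. The Taylor coefficients of $Q_k$ are polynomials
in those of the $T_i$, so the result extends to all $u$.
\end{proof}

\begin{prop}\label{prop:cont}
Let $\cZ=\{\zeta\in\C^m:|\zeta_0\cdots\zeta_{m-1}|<1\}$. The series $\Theta_k(w)T_k(w)/\g_k$ converges
to a holomorphic function of $(w,u,\zeta)\in\C\times(\C^\times)^n\times\cZ$.
\end{prop}

\begin{proof}
By the integral formulas, its Taylor coefficients in $w$ are holomorphic on $(\C^\times)^n\times\cZ$.

Normalize each $Y_i$ in \eqref{qchar} to be $1$ at $w=0$. The term of $\lambda$ then carries a monomial
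in the $\zeta_iq^{\se_i-\se_{i-1}}$. The sum of these monomials is a character of the Fock module, and
it converges absolutely on $\cZ$. By periodicity, $Y_{k+a-b}(t^aw)$ is one of finitely many functions
evaluated at $q_1^aq_3^bw$. By \eqref{dom}, $\sum_{a,b}|q_1^aq_3^b|<\infty$.

Take the coefficient of $w^M$ in \eqref{qchar} for $0\le k<m$. This is a linear system for the
coefficients of $w^M$ in the $\log Y_i$, given the lower ones. Its matrix is scalar, independent of
$u$, holomorphic on $\cZ$, and equal to $1$ at $\zeta=0$. So the finitely many coefficients of the $Q_i$
are holomorphic on $(\C^\times)^n\times\cZ^\circ$. Here $\cZ^\circ$ is the complement in $\cZ$ of a
hypersurface not containing $0$.

For $\zeta\in\cZ^\circ$, the products in \eqref{qchar} are bounded uniformly in $\lambda$ away from
their poles. Thus the sum is meromorphic in $w\in\C$. Its poles are cleared by the convergent product
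\[
\mathsf P(w)=\prod_{a,b\ge0}\Bigl(\det Q_{k+a-b}(t^{a+1}w)^2
\prod_jf_{k+a-b-s_j}(t^av_jw)^{-1}\Bigr),
\]
which is a product of polynomials.

Fix a non-resonant $u$. The value of $\det Q_i(w)/\det Q_i(tw)$ at $w=\infty$ shows that $\det Q_i$ keeps
its degree at $\zeta=0$. Divide the entire function $\mathsf P\Theta_kT_k/\g_k$ by any finite subproduct
of $\mathsf P$. The remainder is meromorphic in $\zeta\in\cZ^\circ$ and holomorphic at $0$. Its Taylor
series vanishes, since the coefficients in $\zeta$ of $\Theta_kT_k/\g_k$ are entire by Proposition
\ref{prop:R}(iv). So the remainder is zero.

Hence $\Theta_kT_k/\g_k$ has no poles in $w$ for generic $(u,\zeta)$. As $\mathsf P(0)=1$, it is
holomorphic on $\C\times(\C^\times)^n\times\cZ^\circ$. A point of $\cZ\setminus\cZ^\circ$ is the center
of a disc whose boundary lies in $\cZ^\circ$. By the maximum principle, the Cauchy estimates for the
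Taylor coefficients in $w$ pass from the boundary to the center, locally uniformly. This completes the
proof.
\end{proof}

\section{Proof of Theorems \ref{thm:rel} and \ref{thm:eq}}\label{app:F}

\subsection{The relation}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Part (i) follows from Proposition \ref{prop:cont}, since $\B$ is finite-dimensional and contains the
Taylor coefficients. It also shows that the poles of $T_{k-N}$ tend to infinity as $N\to\infty$.

Let $u$ be non-resonant. By Proposition \ref{prop:cont}, Proposition \ref{prop:res} holds for numerical
values of $p$. Take $w_0=t^\sigma\pc^{-\ell}/v_j$ and $k=s_j+\sigma+K$. By \eqref{perD},
$\Dc_N(t^{-k}w_0)$ is $p^{\ell N}\Dc_N(t^{-K}/\xi_j)$ times a factor independent of $N$. So the sum of
the residues in (ii) is proportional to
\[
\sum_{N+b=K}(-1)^b\Dc_N(t^{-K}/\xi_j)X_{j,b}\cdot\Res_{w_0}T_{s_j+\sigma}.
\]
This vanishes by Proposition \ref{prop:Bax}. Statement (ii) can be expressed by the vanishing of
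integrals over a small circle around $w_0$. It therefore extends to all $u$ by continuity.

The formula in (iii) is the case $w_0=1/v_j$, and $\mathbf K_j$ was shown to be invertible in Appendix
\ref{app:D}. A non-zero scalar solution of \eqref{perD} has $n$ zeros modulo $\pc^{\,\Z}$, with
\begin{equation}\label{zeros}
\text{product of the zeros}\ \in\ p^{-N}\pc^{\,\Z}\prod_l\xi_l^{-1}.
\end{equation}
Since $p^K\notin t^\Z\pc^{\,\Z}$, a solution with $N=K$ cannot vanish at all the points $t^{-K}/\xi_j$.
\end{proof}

\subsection{Resonant parameters}
Fix any $u$. Split $\{0,\dots,n-1\}$ into classes according to $v_j$ modulo $t^\Z\pc^{\,\Z}$. For a class
$J$, choose $w_0$ with $v_jw_0=t^{\beta_j}q_3^{m\ell_j}$ for all $j\in J$. Put
$\alpha_j=\beta_j+s_j+m\ell_j$.

\begin{lem}\label{lem:Hankel}
Let $r_j$ be the number of $i<j$ in $J$ with $\alpha_i=\alpha_j$, and $r'_j$ the number with
$\beta_i=\beta_j$. The determinant of the matrix
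\[
\mathsf H_{i,j}=\oint w^{r_i+r'_j}\,\cT_{\alpha_i,\beta_j}(w)\dd w,\qquad i,j\in J,
\]
where the contour is a small circle around $w_0$, is an invertible element of $\B$.
\end{lem}

\begin{proof}
Move $u$ to a nearby non-resonant point. Then $w_0$ splits into simple poles $w_j$, $j\in J$. By
\eqref{rank1},
\[
\Res_{w_j}\cT_{\alpha,\beta}=A_{j,\alpha}B_{j,\beta}\mathbf K'_j,\qquad
\mathbf K'_j=\Res_{w_j}\cT_{\alpha_j,\beta_j},
\]
with commuting factors. Here $A_{j,\alpha}$ is $0$ for $\alpha<\alpha_j$ and $1$ for $\alpha=\alpha_j$,
and similarly for $B_{j,\beta}$. So $\mathsf H$ is a product of two block triangular matrices and a
diagonal one. The diagonal blocks are Vandermonde matrices, and
\[
\det\mathsf H=\pm\prod_{\substack{i<j\\ \alpha_i=\alpha_j}}(w_i-w_j)
\prod_{\substack{i<j\\ \beta_i=\beta_j}}(w_i-w_j)\ \prod_{j\in J}\mathbf K'_j .
\]

By \eqref{perT} and the description of $\mathbf K_j$ in Appendix \ref{app:D},
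\[
\mathbf K'_j=c_j\prod_{i\ne j}f_{\alpha_j-\beta_j-s_i}(t^{-\beta_j}v_iw_j)\ \bar{\mathbf K}_j .
\]
The scalar $c_j$ is holomorphic and non-zero. The operator $\bar{\mathbf K}_j$ is a product of $\g$, of
permutations, and of one normalized $R$ matrix for each $i\ne j$.

The factor $f$ with index $i$ has a simple pole at $w_i=w_j$ exactly when $i\in J$ and
$\min(\alpha_j-\alpha_i,\beta_j-\beta_i)=0$. Otherwise it is finite and non-zero. These poles cancel the
two Vandermonde products exactly.

Now take the determinant of $\prod_{j\in J}\bar{\mathbf K}_j$ on $V_{\rm wt}$. The $R$ matrices with both
indices in $J$ cancel in pairs, by Proposition \ref{prop:R}(i). The others stay regular and invertible,
by Proposition \ref{prop:R}(i), (iv). So the determinant of the operator $\det\mathsf H$ has a non-zero
limit at the original point. The entries of $\mathsf H$ are continuous in $u$ by Proposition
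\ref{prop:cont}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
By symmetry it suffices to prove $\Bc\subset\B$. Suppose that this fails. The values of the $\Dc_N(w)$
then generate a non-zero submodule of the right $\B$ module $\End V_{\rm wt}/\B$. As $\B$ is commutative,
this submodule has a one-dimensional quotient, on which $\B$ acts by a character $\chi$.

Let $h_N(w)$ be the image of $\Dc_N(w)$ in that quotient. These scalar functions satisfy \eqref{perD}, and
they are not all zero. Let $N_1$ be the least index with $h_{N_1}\ne0$. Since $\Dc_0$ is a scalar,
$N_1\ge1$.

Fix a class $J$ and its point $w_0$. For $r\ge0$ and $\beta\in\Z$, consider the sequence
$(\pi_\alpha)_{\alpha\in\Z}$ of principal parts of $w^r\chi(\cT_{\alpha,\beta}(w))$ at $w_0$. Let
$\mathcal V$ be the span of these sequences. By Lemma \ref{lem:Hankel}, $\dim\mathcal V\ge|J|$.

Every element of $\mathcal V$ vanishes for $\alpha\ll0$. By Theorem \ref{thm:rel}(ii), it satisfies
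\[
\sum_Nh_N(t^{-\alpha}w)\,\pi_{\alpha-N}=0\qquad(\alpha\in\Z)
\]
modulo functions regular at $w_0$. So its first non-zero entry $\pi_\alpha$ is killed by
$h_{N_1}(t^{-\alpha-N_1}w)$. The principal parts killed by a function form a space whose dimension is its
order of vanishing. Filtering $\mathcal V$ by the first non-zero index, we see that $h_{N_1}$ has at least
$|J|$ zeros in $w_0t^\Z$, counted with multiplicity.

All the points obtained in this way, for all classes, are distinct modulo $\pc^{\,\Z}$. So they are all the
$n$ zeros of $h_{N_1}$. Their product lies in $t^\Z\pc^{\,\Z}\prod_l\xi_l^{-1}$. By \eqref{zeros},
$p^{N_1}\in t^\Z\pc^{\,\Z}$. This contradicts the independence of $q_1,q_2,\qc_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The dimension of the algebra generated by a family of meromorphic matrices is constant outside a proper
analytic subset. Apply this to $\B$, to $\Bc$, and to the algebra that they generate together. By Theorem
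\ref{thm:eq} the three dimensions agree on an open set. Hence they agree generically.

The $\mathbf G^*$ are the coefficients of the trace of $\mathcal R_{21}^{-1}$ \cite[\S4.2]{FJM2}. This
element also gives an intertwiner $V\otimes A\to A\otimes V$. By the proof of Proposition \ref{prop:R}(i),
it is proportional to the same product of the $\bar R$. So, up to scalar series, the generating functions
of $\mathbf G$ and $\mathbf G^*$ are the expansions at $w=0$ and $w=\infty$ of one power series in $\zeta$
with rational coefficients.

A linear functional over the fraction field of $\C[[\zeta]]$ kills the coefficients of one expansion if and
only if it kills those of the other. Thus the two families generate the same algebra over that field, and
hence for generic parameters. The same argument applies to $\check{\mathbf G}^*$.
\end{proof}

\end{document}
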